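# Square, Triangular and Honeycomb Universality in Incommensurate Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anisotropic XY chain in an incommensurate cosine field has a critical phase of finite width. Ketoja and Satija found numerically that its wave functions fall into four universality classes, and conjectured that its multifractal energy spectra do the same. We prove this conjecture for almost every frequency $\sigma$ and for every $\sigma$ of bounded type, including the golden mean, and we identify the classes. In the subconformal region, on the spectral line and on the conformal line, the density of states is the image of that of the square, triangular and honeycomb lattice, respectively, at flux $2\sigma$. The map and its inverse are Hölder continuous of every exponent below one. Hence the fractal dimensions, the scaling exponents at every energy and the $f(\alpha)$ curve are constant within each class. The same argument proves multifractal universality on the critical boundaries of the extended Harper model.

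## I. Introduction

Universality means that critical exponents ignore most of the couplings in a Hamiltonian. For a quasiperiodic system this is a strong claim. The critical spectrum is multifractal, so a whole continuum of exponents has to stay fixed while the couplings vary.

The XY chain in a cosine field is a natural test. Anisotropy widens the critical point of the Harper equation into a phase, bounded by a *spectral* line on the extended side and a *conformal* line on the localized side. For the golden mean, Ketoja and Satija [1] iterated a decimation scheme at the band edges. They found one limit cycle on each line, one in the *subconformal* region between the lines, and one at the isotropic Harper point. In their Section VIII they conjectured that the multifractal energy spectra obey the same classification. Han, Thouless, Hiramoto and Kohmoto [2] had proposed a similar universality for Harper's equation with next-nearest-neighbor hopping. Further numerical studies of these models appear in [3,4].

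Rigorous work has addressed other questions. For the extended Harper model, the Lyapunov exponent and the spectral types are known [5,6], and a recent preprint determines which gaps are open [7]. Localization for quasiperiodic XY chains is studied in [8]. The closest result on fractal geometry is due to Becker, Jitomirskaya and Krasovsky [9,10]: the critical spectra of the Harper and extended Harper models have Hausdorff dimension at most $1/2$. A common upper bound does not show that the dimensions agree, and we know of no earlier proof that they do.

Here we compare the spectra directly, without constructing a renormalization fixed point. We switch off an irrelevant coupling and follow the energy levels. The velocity of a level turns out to depend on a single moment of its eigenstate. A conservation law for pairs of eigenstates shows that this moment is almost Lipschitz in the energy, so the motion changes no exponent.

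Section II states the results and reduces the chain to a nearest-neighbor model. Sections III and IV treat the transfer matrix and the eigenstates. Section V computes the velocity, Section VI estimates it, and Section VII integrates it. Section VIII collects the universality classes, and Section IX concludes.

## II. Spin Hamiltonian and the Reduced Tight Binding Model

### II.A Statement of the result

The Hamiltonian is

$$H=-\sum_n\Big[\tfrac12\big(J_x\sigma^x_n\sigma^x_{n+1}+J_y\sigma^y_n\sigma^y_{n+1}\big)+h_n\sigma^z_n\Big],\qquad h_n=\lambda\cos2\pi(n\sigma+\phi),\tag{1}$$

with $J_x,J_y\ge0$ and $\lambda>0$. Its quasi-particle energies [11] form the spectrum of $|D|=(D^*D)^{1/2}$, where

$$(D\psi)_n=J_y\psi_{n+1}+J_x\psi_{n-1}+2h_n\psi_n.\tag{2}$$

Let $J_+$ and $J_-$ be the larger and the smaller of $J_x,J_y$. The critical phase is $J_-\le\lambda\le J_+$.

We call two compactly supported probability measures on $\mathbb R$ **equivalent** if an increasing homeomorphism of their supports carries one to the other, and this map and its inverse are Hölder continuous of every exponent below one. We write $K\sim K'$ when two operators have equivalent densities of states.

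Put $\omega=2\sigma$. We assume that $\omega$ is irrational and that its partial quotients $d_k$ and continued fraction denominators $Q_k$ satisfy

$$\sum_{k=1}^{m+1}\sqrt{d_k}\le C(1+\log Q_m)\qquad\text{for all }m.\tag{3}$$

This holds whenever $\sigma$ is of bounded type. It also holds for almost every $\sigma$, by the ergodic theorem, since $\sqrt{d_1}$ is integrable for the Gauss measure.

Let $q=e^{2\pi i\omega}$ and $q^{1/2}=e^{\pi i\omega}$. Let $X,Y$ be magnetic translations, that is, unitaries with $XY=qYX$. They generate a simple $C^*$-algebra $\mathcal A$ with a unique trace $\tau$, which is faithful. The density of states $\rho$ of a self-adjoint $K\in\mathcal A$ is defined by $\int f\,d\rho=\tau(f(K))$. Its support is the spectrum of $K$.

**Theorem 1.** *Assume (3).*

1. *If $J_-<\lambda<J_+$, then $|D|\sim X+Y+\mathrm{h.c.}$ (square lattice).*
2. *If $J_-=\lambda<J_+$, then $|D|\sim X+Y+q^{1/2}YX+\mathrm{h.c.}$ (triangular lattice).*
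3. *If $J_-<\lambda=J_+$, then $|D|\sim|1+X^*+Y^*|$ (upper half of the honeycomb spectrum).*

At the remaining point, $J_-=\lambda=J_+$, the operator $D$ is $\lambda$ times the Harper operator at flux $\sigma$.

### II.B Reduction

Write functions of $Y$ in the variable $z=e^{2\pi i\theta}$, and set $f_\pm(\theta)=f(\theta\pm\omega)$, so that $XfX^*=f_+$. For complex $s,t$ define

$$\begin{gathered}K_{s,t}=cX+X^*\bar c+v,\qquad c=(1+sz)(1+t/z),\\ v=(1+w)z^{-1}+(1+\bar w)z,\qquad w=q\bar st.\end{gathered}\tag{4}$$

This is an extended Harper model with complex couplings. The family is closed under duality. The pair $X'=Y^*$, $Y'=X$ obeys the same commutation relation, and the terms of $K_{s,t}$ containing $Y^*$ add up to $(1+qtY')(1+\bar sY'^*)X'$. Comparing the other terms gives

$$K_{s,t}(X,Y)=K_{qt,\bar s}(X',Y').\tag{5}$$

Now take $J_y=J_+$. This is no restriction, because exchanging $J_x$ and $J_y$ replaces $D$ by $D^*$ and preserves the density of states. Let $(U\psi)_n=\psi_{n+1}$ and $(V\psi)_n=e^{2\pi i(n\sigma+\phi)}\psi_n$. Then $X=V^*U$ and $Y=VU$ satisfy $XY=qYX$, and

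$$V^*D=AX+B,\qquad A=J_+(1+t/z),\qquad B=\lambda(1+\bar s/z),\tag{6}$$

where $s=q^{1/2}J_-/\lambda$ and $t=q^{-1}\lambda/J_+$. Multiplying out, we obtain

$$D^*D=J_x^2+J_y^2+2\lambda^2+\lambda J_+K_{s,t}.\tag{7}$$

The critical phase is thus $|s|,|t|\le1$. The spectral line is $|s|=1$ and the conformal line is $|t|=1$. Related reductions occur in the chiral gauge for the Harper model [9] and for the honeycomb lattice [12].

**Theorem 2.** *Assume (3). If $|s|<1$ and $|t|\le1$, then $K_{s,t}\sim K_{0,t}$. If $|s|\le1$ and $|t|<1$, then $K_{s,t}\sim K_{s,0}$.*

By (5) the second statement follows from the first. We therefore fix $|s|<1$ and $|t|\le1$, unless stated otherwise, and study the path

$$K(u)=K_{us,t},\qquad 0\le u\le1.$$

A dot denotes $\partial_u$ and a prime denotes $\partial_\theta$. Constants depend only on $\omega,s,t$.

## III. Transfer Matrix at Complex Phase

Put $p=E-v$ and $a=c\bar c$, and define

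$$T=\begin{pmatrix}p&-a_-\\1&0\end{pmatrix}.\tag{8}$$

The entries are polynomials in $z^{\pm1}$, $u$ and $E$, and we use them for complex values of all three. Let $L(\epsilon)$ be the top Lyapunov exponent of the products $T(z)T(z/q)T(z/q^2)\cdots$ on the circle $|z|=e^{-\epsilon}$.

We call $T$ *dominated* on a circle if there are continuous rank-one projections $\Pi$, with $\Pi T=T\Pi_-$, whose ranges are expanded exponentially more than their kernels. We use the following results of Avila, Jitomirskaya and Sadel [13], which extend Avila's global theory [14] and allow singular matrices.

- The function $L(\epsilon)$ is convex and piecewise affine (their Theorem 1.3).
- If the two Lyapunov exponents differ at $\epsilon_0$, then $T$ is dominated there exactly when $L$ is affine near $\epsilon_0$ (their Theorem 1.2). The slope is then an integer.
- Domination persists under small perturbations, and $\Pi$ is holomorphic in $z$ and in the parameters.

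Under domination, $L$ is the mean logarithm of the modulus of the multiplier on the range of $\Pi$. It is therefore harmonic in each complex parameter. If $T$ is invertible on the circle, first-order perturbation theory gives

$$\delta L=\operatorname{Re}\int\operatorname{tr}(\Pi\,\delta T\,T^{-1})\,d\theta.\tag{9}$$

The entries of the products are, up to bounded factors, characteristic polynomials of truncations of $K$. For non-real $E$ this gives the Thouless formula

$$L(0)=\int\log|E-E'|\,d\rho(E').\tag{10}$$

The next lemma follows the method of Herman [15] and the computation in [5].

**Lemma 1.** *(a) For all complex $s,t,u,E$ and all $\epsilon\ge0$, we have $L(\epsilon)\ge\epsilon$.*

*(b) If $0\le u\le1$ and $E$ is in the spectrum of $K(u)$, then $L(\epsilon)=\epsilon$ and $T$ is dominated for every $\epsilon>0$.*

*Proof.* The matrix $\hat T=z\operatorname{diag}(1,z^{-1})\,T\operatorname{diag}(1,z/q)$ is a polynomial in $z$, and its top exponent is $L(\epsilon)-\epsilon$. Its value at $z=0$ is

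$$\begin{pmatrix}-1-uw&-uw\\1&0\end{pmatrix},$$

with eigenvalues $-1$ and $-uw$. The logarithm of the norm of a product of the $\hat T$ is subharmonic, which proves (a).

In (b), $\hat T(0)$ has spectral radius one, so $L(\epsilon)-\epsilon\to0$ as $\epsilon\to\infty$. Since $T$ is real on the unit circle, $L$ is even. Its slopes for $\epsilon>0$ therefore lie in $[0,1]$. By Jensen's formula, the sum of the two exponents is

$$\max(0,\epsilon+\log|us|)+\max(0,\epsilon+\log|t|).$$

This is less than $2\epsilon$ for $\epsilon>0$. The exponents thus differ there, and each slope is $0$ or $1$.

Suppose the slope $0$ occurs. Then $L$ is constant near $\epsilon=0$, and $L(0)>0$ by (a). The exponents sum to zero at $\epsilon=0$, so $T$ is dominated on the unit circle. Hence $L(0)$ is harmonic near $E$, and (10) places $E$ outside the spectrum. This contradiction shows that the slope is always $1$, and (b) follows. ∎

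By (a) and (10) the logarithmic potential of $\rho$ is bounded below. In particular, $\rho$ has no atoms.

## IV. Eigenstates and Their Currents

Following Riedel [16], an *eigenstate* at energy $E$ is a state $\varphi$ on $\mathcal A$ with $\varphi((K-E)^2)=0$. In its GNS representation $\varphi=\langle\psi,\cdot\,\psi\rangle$ with $K\psi=E\psi$. Eigenstates exist at every point of the spectrum, by the Hahn–Banach theorem.

Define measures on the circle by

$$\mu(f)=\langle\psi,f\psi\rangle,\qquad \nu(f)=\langle\psi,fcX\psi\rangle.$$

Measures are shifted like densities, so $\mu_\pm(f)=\mu(f_\mp)$. Pair the equation $cX\psi+X^*\bar c\psi=p\psi$ first with $f\psi$ and then with $f(cX-X^*\bar c)\psi$, for real $f$. Taking the real part in the second case, we find

$$\nu+\bar\nu_-=p\mu,\tag{11}$$

$$a\mu_+-a_-\mu_-=p\operatorname{Re}(\nu-\nu_-).\tag{12}$$

The currents in the two lattice directions are, up to constant factors,

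$$I_X=cX-X^*\bar c,\qquad I_Y=c'X+X^*\bar c'+v'.$$

**Lemma 2.** *Let $|s|,|t|\le1$. In every eigenstate of $K_{s,t}$, the measure $\nu$ is real and $\varphi(I_X)=\varphi(I_Y)=0$.*

*Proof.* By (11), $\operatorname{Im}\nu$ is rotation invariant. It thus equals $j\,d\theta$, and $\varphi(I_X)=2ij$. Suppose that $j\ne0$.

Let $m$ and $n$ be the densities of the absolutely continuous parts of $\mu$ and $\operatorname{Re}\nu$. They satisfy (11) and (12). The Cauchy–Schwarz inequality and Lebesgue differentiation give

$$n^2+j^2\le a\,m\,m_+ .$$

If $c$ has a zero on the unit circle, this is impossible, because $\sqrt{mm_+}$ is integrable and $1/|c|$ is not. This is the familiar effect of a vanishing bond [17].

Otherwise $T$ is invertible and $\int\log a\,d\theta=0$. We conjugate $T$ to rotations, as in Kotani theory (see [18]). Set

$$M=\begin{pmatrix}n&-am_+\\m&-n\end{pmatrix},\qquad \mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

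Equations (11) and (12) say that $M=TM_-T^{-1}$. Hence $\det M\ge j^2$ is constant, and we rescale $M$ so that $\det M=1$. The matrix $M\mathsf J^{-1}$ is positive definite. Its square root $\mathsf B$ satisfies $M=\mathsf B\mathsf J\mathsf B^{-1}$, and $\|\mathsf B\|^2=\|M\|$ is integrable. The matrix $\mathsf B^{-1}T\mathsf B_-$ commutes with $\mathsf J$, so it is $\sqrt{a_-}$ times a rotation.

Now replace $z$ by $e^{-\epsilon}z$ and $E$ by $E+i\gamma\epsilon$, with $\gamma$ real. Then $T$ becomes $(1+i\epsilon G+O(\epsilon^2))T$, where

$$G=\big(T'/2\pi+\gamma\,\partial_ET\big)T^{-1}$$

is real and bounded. Since $\operatorname{tr}(M\,\partial_ET\,T^{-1})=M_{21}>0$, we can choose $\gamma$ so that $\int\operatorname{tr}(MG)\,d\theta=0$.

For a real matrix $G_0$ we have $\|1+i\epsilon G_0\|=1+\frac\epsilon2|\operatorname{tr}\mathsf JG_0|+O(\epsilon^2)$. This trace does not change when $G_0$ is conjugated by a rotation. Bound $L$ by the mean logarithmic norm of a product of $N$ factors in the frame $\mathsf B$. Each factor, divided by $\sqrt{a_-}$, has logarithmic norm at most $C\epsilon\|M\|$. Fatou's lemma therefore gives

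$$\limsup_{\epsilon\downarrow0}\frac{L(\epsilon)}\epsilon\le\frac1{2N}\int\Big|\sum_{k=0}^{N-1}\operatorname{tr}(MG)(\theta-k\omega)\Big|\,d\theta .$$

The right side tends to zero as $N\to\infty$, by the ergodic theorem. This contradicts Lemma 1(a), so $j=0$.

Finally, $I_Y$ is a multiple of the current $I_{X'}$ of the dual operator (5), so its expectation vanishes too. ∎

We need a uniform version of this lemma. Define

$$e(\delta)^2=\delta^2+\sup\ \varphi\Big(I^*\frac{\delta^2}{(K(u)-E)^2+\delta^2}\,I\Big),\tag{13}$$

where the supremum runs over $I\in\{I_X,I_Y\}$, over $u\in[0,1]$, and over all eigenstates $\varphi$ of $K(u)$, with $E$ the energy of $\varphi$. Then **$e(\delta)\to0$ as $\delta\to0$.**

To see this, let $P_E$ project onto $\ker(K-E)$ in the GNS space. Every unit vector in this kernel defines an eigenstate, so Lemma 2 and polarization give $P_EIP_E=0$. The expectation in (13) thus decreases to $\|P_EI\psi\|^2=0$. It is continuous on the compact set of triples $(u,E,\varphi)$, with the weak-* topology on $\varphi$. Dini's theorem makes the convergence uniform.

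## V. Velocity of an Energy Level

Let $Sf=f_+$ and $\Gamma=(1-S^{-1})(1+S^{-1})^{-1}$. Condition (3) implies $|1\pm q^n|\ge C^{-1}n^{-2}$ for $n\ne0$. So $\Gamma$ and $(1+S^{\pm1})^{-1}$ act on distributions and on functions holomorphic in an open annulus.

Eliminating the real measure $\nu$ from (11) and (12) gives

$$\mathcal L\mu=0,\qquad \mathcal L=aS-S^{-1}a-p\,\Gamma p .$$

The operator $\mathcal L$ is antisymmetric for the bilinear pairing $(f,g)=\int fg\,d\theta$. In the Fourier basis it is pentadiagonal, so it also acts on formal Laurent series. Its entries $\mathcal L_{1,-1}$ and $\mathcal L_{-1,1}$ vanish, because $(aS-S^{-1}a)_{nm}=a_{n-m}(q^m-q^{-n})$ and $\Gamma1=0$.

Let $\operatorname{sgn}$ multiply the $n$th Fourier coefficient by the sign of $n$, with $\operatorname{sgn}0=0$. Only row $0$ and column $0$ of $[\mathcal L,\operatorname{sgn}]$ can then be nonzero, and

$$[\mathcal L,\operatorname{sgn}]\,g=(R,g)-(1,g)R,\qquad R=\operatorname{sgn}\mathcal L1.\tag{14}$$

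Here $R=R_E$ is a Laurent polynomial of degree at most two whose coefficients are polynomials in $u$ and $E$.

**Lemma 3.** *There are Lipschitz functions $A_0,A_1$ on the compact set $\mathcal S=\{(u,E):0\le u\le1,\ E\in\operatorname{spec}K(u)\}$ such that every eigenstate satisfies*

$$\varphi(\dot K)=A_0(u,E)+A_1(u,E)\,(R_E,\mu).$$

*Proof.* The function

$$b=\frac{\dot a}a=\frac{sz}{1+usz}+\frac{\bar s/z}{1+u\bar s/z}$$

is holomorphic for $|s|<|z|<1/|s|$ and has mean zero there. Since $\nu$ is real,

$$\varphi(\dot K)=\mu(\dot v)+\nu(b)=(F,\mu),\qquad F=\dot v+p(1+S)^{-1}b .$$

Choose $r\in(|s|,1)$, with $r>|t|$ if $|t|<1$. On the circle $|z|=r$, the matrix $T$ is invertible and dominated for all $(u,E)\in\mathcal S$. Near this circle we solve

$$\Xi-T\,\Xi_-T^{-1}=N,\qquad N=\dot TT^{-1}-\tfrac12b_- ,\tag{15}$$

for a traceless matrix $\Xi$. Note that $N$ is traceless.

By Lemma 1, the exponent on this circle, as a function of complex $u$, attains its minimum at the given point of $\mathcal S$. Its derivative vanishes in every complex direction, so (9) gives $\int\operatorname{tr}(\Pi\dot TT^{-1})\,d\theta=0$. Thus $g=\operatorname{tr}(\Pi N)$ has mean zero.

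Decompose

$$N=(1-\Pi)N\Pi+\Pi N(1-\Pi)+g\,(2\Pi-1).$$

By domination, the iterates of $\Xi\mapsto T\Xi_-T^{-1}$ decay exponentially on matrices of the first type. The iterates of its inverse do so on the second type. Geometric series therefore solve (15) for these two terms. For the third term take $[(1-S^{-1})^{-1}(g-\int g)](2\Pi-1)$. These formulas define $\Xi$ holomorphically for $z$ near the circle and $(u,E)$ in a complex neighborhood of $\mathcal S$. On $\mathcal S$ they solve (15).

Write $\Xi=\begin{pmatrix}n&-m\\y&-n\end{pmatrix}$. The entries of $\Xi T-T\Xi_-=NT$ read

$$m=ay_+,\qquad n+n_-=py+\tfrac12b_-,\qquad ay_+-a_-y_--p(n-n_-)=\dot v+\tfrac12pb_- .$$

Since $\frac12(1+\Gamma)S^{-1}=(1+S)^{-1}$, eliminating $n$ gives $\mathcal Ly=F$.

The reflected series $\tilde y(z)=\overline{y(1/\bar z)}$ also solves this equation, because $\mathcal L$ and $F$ are real. The negative Fourier modes of $y$ and the positive modes of $\tilde y$ decay exponentially. Hence

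$$h=\tfrac12(1-\operatorname{sgn})y+\tfrac12(1+\operatorname{sgn})\tilde y$$

is analytic on the unit circle, and $\mathcal Lh=F+\frac12[\mathcal L,\operatorname{sgn}](\tilde y-y)$. Now $(\mathcal Lh,\mu)=-(h,\mathcal L\mu)=0$, so (14) gives

$$(F,\mu)=-\tfrac12(R,\tilde y-y)+\tfrac12(1,\tilde y-y)\,(R,\mu).$$

The two coefficients involve finitely many Fourier modes of $y$, each holomorphic near $\mathcal S$. They are therefore Lipschitz on $\mathcal S$. ∎

## VI. A Conservation Law for Pairs of Eigenstates

Fix $u$ and take two eigenstates $\varphi_1,\varphi_2$ of $K=K(u)$, with energies $E_1,E_2$. Let $\eta\le1/2$ be a power of two with $\eta\ge|E_1-E_2|$. Put

$$\Delta=(R_{E_1},\mu_1)-(R_{E_2},\mu_2).$$

**Proposition 4.** *We have $|\Delta|=o\big(\eta\log(1/\eta)\big)$ as $\eta\to0$, uniformly in $u$ and in the two eigenstates.*

### VI.A The identity

We work on the torus $(\theta_1,\theta_2)$, with $\xi=\theta_1-\theta_2\in(-\frac12,\frac12]$. For a function $f$ write $f_k=f(\theta_k)$, and put $p_k=E_k-v_k$. Let $\chi_k=\nu_k-\nu_{k-}=\Gamma p_k\mu_k$, and define

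$$\mathcal F=\chi_1\otimes\mu_2-\mu_1\otimes\chi_2,\qquad \mathcal G=\mu_{1+}\otimes\mu_2-\mu_1\otimes\mu_{2+}.$$

These real measures have bounded total variation.

By (14), $\Delta=(\mu_2,[\mathcal L_{E_1},\operatorname{sgn}]\mu_1)+O(\eta)$. For a trigonometric polynomial $f$, the commutator $C_f=[f,\operatorname{sgn}]$ has the smooth symmetric kernel $i(f_1-f_2)\cot\pi\xi$. Moreover,

$$[\mathcal L,\operatorname{sgn}]=C_aS-S^{-1}C_a+C_v\Gamma p+p\,\Gamma C_v .$$

In the last term, replacing $E_1$ by $E_2$ costs $O(\eta)$, because $C_v\mu_1$ has degree at most one. Therefore

$$-i\Delta=\iint\big[(v_1-v_2)\cot\pi\xi\;\mathcal F+(a_1-a_2)\cot\pi\xi\;\mathcal G\big]+O(\eta).\tag{16}$$

Write $\equiv$ for equality after integration against any bounded Borel function of $\xi$. A joint shift of $\theta_1$ and $\theta_2$ is invisible under $\equiv$. Tensor (12) for the first state with $\mu_2$, tensor $\mu_1$ with (12) for the second state, and add. The left side is $\equiv(a_1-a_2)\mathcal G$. By (11), the right side equals

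$$(p_1-p_2)\mathcal F+2\nu_1\otimes\nu_2-2\nu_{1-}\otimes\nu_{2-}.$$

The last two terms cancel under $\equiv$. This proves the conservation law

$$(v_1-v_2)\mathcal F+(a_1-a_2)\mathcal G\equiv(E_1-E_2)\mathcal F.\tag{17}$$

We use (17) in (16) for $|\xi|>\eta$, and Taylor's formula for $|\xi|\le\eta$:

$$-i\Delta=(E_1-E_2)\iint_{|\xi|>\eta}\cot\pi\xi\;\mathcal F+\frac1\pi\iint_{|\xi|\le\eta}(v_1'\mathcal F+a_1'\mathcal G)+O(\eta).\tag{18}$$

Next we express (18) through vectors. Take the tensor product of the first GNS space with the complex conjugate of the second, and let $\Psi=\psi_1\otimes\bar\psi_2$. The operators $X_k$ shift $\theta_k$. The two Hamiltonians are

$$K_1=c_1X_1+X_1^*\bar c_1+v_1,\qquad K_2=\bar c_2X_2+X_2^*c_2+v_2,$$

and $K_k\Psi=E_k\Psi$. The joint shift $P=X_1X_2=e^{2\pi i\kappa}$, with $\kappa\in(-\frac12,\frac12]$, commutes with $\xi$. Define

$$W=(c_1X_1-\bar c_2X_2)\Psi,\qquad Z=(v_1'+c_1'X_1+\bar c_1'X_2)\Psi .$$

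For bounded real $f(\theta_1,\theta_2)$, equation (11) gives

$$\iint f\,\mathcal F=2\operatorname{Re}\langle\Psi,fW\rangle-\iint f\,(p_1-p_2)\,\mu_1\otimes\mu_2 .$$

Here $|p_1-p_2|\le\eta+C|\xi|$, so the last term contributes $O(\eta)$ to (18). We also have

$$\iint f\,a_1'\,\mathcal G=2\operatorname{Re}\big\langle(c_1'X_1+\bar c_1'X_2)\Psi,\ f\,(c_1X_1-\bar c_1X_2)\Psi\big\rangle,$$

since the two cross terms add up to an imaginary number. On $|\xi|\le\eta$ the last vector differs from $fW$ by $O(\eta)$. Thus

$$-i\Delta=2(E_1-E_2)\operatorname{Re}\langle\Psi,\cot\pi\xi\,\mathbf 1_{|\xi|>\eta}W\rangle+\frac2\pi\operatorname{Re}\langle Z,\mathbf 1_{|\xi|\le\eta}W\rangle+O(\eta).\tag{19}$$

Finally, direct multiplication gives the operator identity

$$\begin{aligned}K_1-K_2={}&(1-P^*)(c_1X_1-\bar c_2X_2)+(v_1-v_2)\\&+(\bar c_{1-}-\bar c_{2-})X_1^*+(c_{1-}-c_{2-})X_2^* .\end{aligned}\tag{20}$$

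Let $\tilde Z$ be the last three terms applied to $\Psi$ and divided by $\xi$. The difference quotients are extended continuously to $\xi=0$. Then

$$(1-P^*)W=(E_1-E_2)\Psi-\xi\tilde Z.\tag{21}$$

### VI.B An uncertainty bound

For a power of two $\delta\le1/2$, let $\mathbf 1_\delta$ be the spectral projection onto $|\xi|,|\kappa|\le\delta$. Let $\mathcal N(\delta)$ be the largest number of integers $|k|\le1/\delta$ for which $k\omega$ falls in a single arc of length $\delta$.

**Lemma 5.** *Every product vector $\Phi$ satisfies $\|\mathbf 1_\delta\Phi\|\le C\sqrt{\delta\mathcal N(\delta)}\,\|\Phi\|$. Moreover, summing over powers of two,*

$$\sum_{\eta\le\delta\le1/2}\mathcal N(\delta)\le C\log(1/\eta).\tag{22}$$

*Proof.* We may assume that $\delta\le1/4$ and that both factors of $\Phi$ are unit vectors. Let $\alpha_1,\alpha_2$ be their spectral measures for $\theta$, and put $n=1/(4\delta)$. For $|\kappa|\le\delta$ we have $|n^{-1}\sum_{k=0}^{n-1}e^{2\pi ik\kappa}|^2\ge1/2$. Hence

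$$\|\mathbf 1_\delta\Phi\|^2\le\frac2n\sum_{|k|<n}\big|\langle\Phi,\mathbf 1_{|\xi|\le\delta}P^k\Phi\rangle\big| .$$

Divide the circle into arcs of length $\delta$. By Cauchy–Schwarz, the $k$th term is at most

$$\sum_{\mathcal I,\mathcal I'}\big[\alpha_1(\mathcal I)\,\alpha_1(\mathcal I+k\omega)\,\alpha_2(\mathcal I')\,\alpha_2(\mathcal I'+k\omega)\big]^{1/2},$$

where the arcs $\mathcal I,\mathcal I'$ are equal or adjacent. Use $\sqrt{xy}\le(x+y)/2$ and $\sum_{|k|<n}\alpha_l(\mathcal I+k\omega)\le\mathcal N(\delta)$. The sum over $k$ is then at most $3\mathcal N(\delta)$, which proves the first claim.

Any $Q_m$ consecutive multiples of $\omega$ are at least $1/(2Q_m)$ apart on the circle. Apply this with both $m$ and $m+1$. For $Q_m\le1/\delta<Q_{m+1}$ we obtain

$$\mathcal N(\delta)\le C\min\big(1/(\delta Q_m),\ \delta Q_{m+1}\big).$$

The sum over this range of $\delta$ is at most $C\sqrt{Q_{m+1}/Q_m}\le C\sqrt{2d_{m+1}}$. Now (3) gives (22). ∎

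The absence of currents improves this bound for the vectors in (19) and (21).

**Lemma 6.** *For $\delta\ge\eta$, each of $\|\mathbf 1_\delta W\|$, $\|\mathbf 1_\delta Z\|$ and $\|\mathbf 1_\delta\tilde Z\|$ is at most $Ce(\delta)\sqrt{\delta\mathcal N(\delta)}$.*

*Proof.* Call a vector *negligible* if it is a sum of boundedly many terms $g(\xi,\kappa)\Phi$, where $\Phi$ is a product vector of bounded norm and $|g|\le C(|\xi|+|\kappa|)$. By Lemma 5, its projection by $\mathbf 1_\delta$ has norm at most $C\delta\sqrt{\delta\mathcal N(\delta)}$. This is acceptable, since $\delta\le e(\delta)$.

For a trigonometric polynomial $f=\sum_n\hat f_nz^n$ we have

$$f_1-f_2=\sum_n(1-e^{-2\pi in\xi})\hat f_ne^{2\pi in\theta_1}.$$

We also have $f_1X_2=PX_1^*f_1$ and $f_{1-}X_2^*=P^*f_1X_1$. It follows that, up to negligible vectors, $W$ equals $I_X\psi_1\otimes\bar\psi_2$, while $Z$ and $\tilde Z$ equal $I_Y\psi_1\otimes\bar\psi_2$. By (20), $K_1-K_2$ maps unit product vectors to negligible vectors.

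For either current $I$, put $\phi_0=[(K-E_1)^2+\delta^2]^{-1}I\psi_1$ and $\phi_1=(K-E_1)\phi_0$. Then

$$I\psi_1=\delta^2\phi_0+(K-E_1)\phi_1 ,$$

and (13) gives $\|\delta^2\phi_0\|^2+\delta^2\|\phi_1\|^2\le e(\delta)^2$. Lemma 5 bounds the contribution of $\delta^2\phi_0$ directly. For the other term,

$$(K-E_1)\phi_1\otimes\bar\psi_2=(K_1-K_2+E_2-E_1)(\phi_1\otimes\bar\psi_2).$$

Its projection by $\mathbf 1_\delta$ has norm at most $C\delta\|\phi_1\|\sqrt{\delta\mathcal N(\delta)}$, as required. ∎

### VI.C Sum over scales

*Proof of Proposition 4.* We split both terms of (19) with spectral projections of the commuting pair $(\xi,\kappa)$, and apply Lemmas 5 and 6 to each piece. Below, $\delta$ runs over the powers of two in $(\eta,1/2]$.

*The core $|\xi|,|\kappa|\le\eta$.* Only the second term contributes. It is at most $C\eta\,e(\eta)\mathcal N(\eta)$.

*The region $\delta/2<|\xi|\le\delta$, $|\kappa|\le\delta$.* Only the first term contributes. Here $|\cot\pi\xi|\le C/\delta$, so it is at most $C\eta\,e(\delta)\mathcal N(\delta)$.

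*The region $|\xi|\le\delta/2<|\kappa|\le\delta$.* Here $|1-P^*|\ge\delta$, and we solve (21) for $W$. In the second term of (19) we have $|\xi|\le\eta$, so the projection of $W$ has norm at most $C(\eta/\delta)\sqrt{\delta\mathcal N(\delta)}$. Pairing it with $Z$ gives at most $C\eta\,e(\delta)\mathcal N(\delta)$.

In the first term, the part containing $\xi\tilde Z$ obeys the same bound, since $\xi\cot\pi\xi$ is bounded. For the part containing $(E_1-E_2)\Psi$, note that $\operatorname{Re}(1-P^*)^{-1}=1/2$. These parts, summed over all $\delta$, are at most $\eta^2\sup_{|\xi|>\eta}|\cot\pi\xi|\le\eta$.

Adding the pieces gives

$$|\Delta|\le C\eta+C\eta\sum_{\eta\le\delta\le1/2}e(\delta)\mathcal N(\delta).$$

The proposition follows from (22) and $e(\delta)\to0$. ∎

## VII. Flow of the Spectrum

Take $E_1=E_2$ in Proposition 4 and let $\eta\to0$. By Lemma 3, all eigenstates at $(u,E)$ have the same value $\mathcal V(u,E)=\varphi(\dot K)$. This function is continuous on $\mathcal S$, because weak-* limits of eigenstates are eigenstates. The same two results show that for each $\varepsilon>0$,

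$$|\mathcal V(u,E_1)-\mathcal V(u,E_2)|\le|E_1-E_2|\,\big(\varepsilon\big|\log|E_1-E_2|\big|+C_\varepsilon\big).\tag{23}$$

*Proof of Theorem 2.* Let $\rho_u$ be the density of states of $K(u)$. For bounded Borel $f$ we claim that

$$\tau(f(K)\dot K)=\int f(E)\,\mathcal V(u,E)\,d\rho_u(E).\tag{24}$$

The left side defines a signed measure bounded by $\|\dot K\|\rho_u$. Its density at $\rho_u$-almost every $E$ is the limit of $\tau(P_r\dot K)/\tau(P_r)$ as $r\to0$, where $P_r$ is the spectral projection of $K$ onto $[E-r,E+r]$. Every limit point of the states $\tau(P_r\,\cdot)/\tau(P_r)$ is an eigenstate at $E$. The density is therefore $\mathcal V$, which proves (24).

For $0<x<1$, let $E_x(u)$ be the least $E$ with $\rho_u((-\infty,E])\ge x$. By the min–max principle it is Lipschitz in $u$, uniformly in $x$. It is strictly increasing in $x$, since $\rho_u$ has no atoms.

For polynomials $f$, differentiate the identity $\tau(f(K))=\int_0^1f(E_x)\,dx$ and use (24). For almost every $u$ this gives

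$$\int_0^1\frac{df}{dE}(E_x)\,\big[\dot E_x-\mathcal V(u,E_x)\big]\,dx=0 .$$

Polynomials in $E_x$ are dense in $L^2(0,1)$, so $\dot E_x=\mathcal V(u,E_x)$ for almost every $(u,x)$.

Take $x<y$ outside a null set and put $\ell(u)=\log(E_y(u)-E_x(u))$. By (23), $|\dot\ell|\le\varepsilon|\ell|+C_\varepsilon$ almost everywhere. Gronwall's inequality gives

$$|\ell(1)-\ell(0)|\le(e^\varepsilon-1)\big(|\ell(0)|+C_\varepsilon/\varepsilon\big),$$

and the same with $0$ and $1$ exchanged. Since $\varepsilon$ is arbitrary, the map $E_x(0)\mapsto E_x(1)$ and its inverse are Hölder of every exponent below one. They are defined on sets of full measure, which are dense in the two spectra. The map therefore extends to an increasing homeomorphism with the same regularity, and it carries $\rho_0$ to $\rho_1$. ∎

## VIII. Summary of the Universality Classes

*Proof of Theorem 1.* By (7) and Theorem 2, $D^*D$ is equivalent to the operator in the third column below.

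| Class | Parameters | Reference operator | Lattice, flux $2\sigma$ per cell |
|---|---|---|---|
| Subconformal | $\lvert s\rvert,\lvert t\rvert<1$ | $K_{0,0}$ | square |
| Spectral | $s=q^{1/2}$, $\lvert t\rvert<1$ | $K_{q^{1/2},0}$ | triangular |
| Conformal | $\lvert s\rvert<1$, $t=q^{-1}$ | $3+K_{0,1/q}=\lvert1+X^*+Y^*\rvert^2$ | honeycomb |

It remains to pass from $D^*D$ to $|D|$. For a continuous $f$ with $\log|f|$ integrable, unique ergodicity shows that $fX$ and $X^*f$ have spectral radius $\exp\int\log|f|\,d\theta$.

If $\lambda<J_+$, write (6) as $AX(1+X^*A^{-1}B)$. The operator $X^*A^{-1}B$ has spectral radius $\lambda/J_+<1$. Thus $D$ is invertible, and the square root is bi-Lipschitz on the spectrum of $D^*D$.

On the conformal line, write (6) as $B(1+B^{-1}AX)$. The operator $B^{-1}AX$ has spectral radius one. Its spectrum is rotation invariant, as conjugation by $Y$ shows, and so contains $-1$. Hence $D$ is not invertible. Since the trace is faithful, neither is $D^*D$. This applies also at $s=0$, so the equivalence $\Phi$ of the squared spectra fixes $0$. For $E>E'\ge0$ and any $\gamma\in(0,1)$,

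$$\sqrt{\Phi(E^2)}-\sqrt{\Phi(E'^2)}\le C\,\frac{(E^2-E'^2)^\gamma}{E^{1/\gamma}}\le C(E-E')^{2\gamma-1/\gamma}.$$

The same bound holds for the inverse map, and the exponent tends to one as $\gamma\to1$. ∎

An equivalence maps a small ball of radius $r$ between balls of radii $r^{1+\varepsilon}$ and $r^{1-\varepsilon}$, for every $\varepsilon>0$. This gives the conjecture of [1].

**Corollary 7.** *Assume (3). Within each of the three classes the following are constant, and equal to their values for the corresponding lattice model in Theorem 1:*

- *the Hausdorff, packing, and upper and lower box dimensions of the spectrum;*
- *the upper and lower limits of $\log\rho([E-r,E+r])/\log r$ as $r\to0$, at every pair of corresponding energies, including the band edges;*
- *the curve $f(\alpha)$, defined by the Hausdorff dimensions of the level sets of these exponents;*
- *the set of fillings at which a gap is open.*

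The fourth class is the single isotropic point. For the golden mean, $2\sigma=\sigma^3$ modulo one, and the denominators of $\sigma^3$ are $1,4,17,72,\dots$. These are the sites at which [1] observed the dominant peaks of the wave functions.

Theorem 2 also applies to the extended Harper model with real couplings $\lambda_1,\lambda_2,\lambda_3\ge0$, where

$$c=\lambda_1q^{-1/2}z^{-1}+\lambda_2+\lambda_3q^{1/2}z,\qquad v=z+z^{-1}.$$

Put $\Lambda=\lambda_1+\lambda_3$. The critical boundaries are the points where at least two of $1,\lambda_2,\Lambda$ attain their maximum.

**Corollary 8.** *Assume (3), and exclude the points with $\lambda_1=\lambda_3=\frac12\max(1,\lambda_2)$. On the critical boundaries the model is equivalent to the triangular lattice model if $\lambda_2=\Lambda=1$, and to the critical Harper model otherwise.*

*Proof.* If $\lambda_2=1\ge\Lambda$, put $g=\frac12\big(1+\sqrt{1-4\lambda_1\lambda_3}\big)$. The operator is $gK_{s,t}$ with $s=q^{1/2}\lambda_3/g$ and $t=q^{-1/2}\lambda_1/g$. For $\Lambda<1$, both parameters have modulus below one. For $\Lambda=1$ exactly one has modulus one, and (5) identifies $K_{0,q^{-1/2}}$ with $K_{q^{1/2},0}$.

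Next let $\Lambda=1>\lambda_2$. The density of states depends only on $|c|$ and $v$, so we may assume $\lambda_1>\lambda_3$. Then $\lambda_1+\lambda_2x+\lambda_3x^2=\lambda_1(1+s_1x)(1+s_2x)$ with $|s_1|,|s_2|<1$. The operator has the same $|c|$ and $v$ as $\lambda_1K_{s,t}$ with $s=q^{1/2}s_1$ and $t=q^{-1/2}\bar s_2$.

The case $\Lambda=\lambda_2>1$ reduces to the previous one by Aubry duality. In each case Theorem 2 applies. ∎

The excluded points form the bicritical boundary of [2], where the dimension is at most $1/3$ [10]. The statement about open gaps agrees with the criterion of [7].

## IX. Conclusions

The critical phase of the incommensurate XY chain is a family of magnetic lattice models at twice the flux. Each of its two parameters is irrelevant until the corresponding zero of the hopping amplitude reaches the unit circle. This is why the interior of the phase and each of its two boundary lines form one class apiece. The result holds at every energy and for almost every frequency, whereas the decimation of [1] treated special energies at the golden mean. Corollary 8 establishes the multifractal universality proposed in [2].

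Our theorems concern the energy spectrum. We have not proved convergence of the decimation functions or universality of the wave function ratios of [1], and we have not treated fields with higher harmonics. We have also not computed the exponents of the reference models, so the evidence that their values differ between the classes remains numerical.
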